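\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\title{Holonomy groupoids classify singular foliations\\ up to Hausdorff Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
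\maketitle

\begin{abstract}
This paper has two goals. The first is to prove that two singular foliations are Hausdorff Morita equivalent if and only if their holonomy groupoids are Morita equivalent as diffeological groupoids. No projectivity or Hausdorff hypothesis is needed. For foliations on $M$ and $N$, the equivalence can always be realized on a manifold of dimension $\max(\dim M,\dim N)+2$, and the constant $2$ is optimal.

The second is to remove the Hausdorff hypothesis from the comparison between Morita equivalence of Lie groupoids, of Lie algebroids and of singular foliations.
\end{abstract}

\section*{Introduction}

Garmendia and Zambon proved that Hausdorff Morita equivalent singular foliations have holonomy groupoids which are Morita equivalent as open topological groupoids \cite{GZ19}, \cite[Thm.~4.5.1]{Gar19}. This paper strengthens their theorem to a necessary and sufficient condition, valid for all singular foliations.

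\subsection*{The structure}

Section \ref{sec:back} collects the definitions and the known results that we use. Section \ref{sec:sheaf} attaches a sheaf to a singular foliation. Section \ref{sec:constr}, which is the core of the paper, builds a Hausdorff Morita equivalence out of an isomorphism of these sheaves. Section \ref{sec:nonH} deals with non-Hausdorff manifolds and can be read on its own. Section \ref{sec:main} contains the main theorem, its consequences, and examples showing that it is sharp.

\subsection*{The motivation}

There are two classical ways to say that two regular foliations have the same transverse geometry. Haefliger \cite{Hae84} compares their holonomy groupoids, while Molino \cite{Mol88} asks for a common pullback. Hausdorff Morita equivalence extends Molino's approach to the singular foliations of Androulidakis and Skandalis \cite{AS09}.

The theorem of Garmendia and Zambon leads from the second approach to the first. They obtained the converse for projective foliations whose holonomy groupoids are Hausdorff \cite[Prop.~4.5.2]{Gar19}. To our knowledge this is the best converse available; it is used in this form, for regular foliations, in \cite{Miy23a,Miy23b}. Both hypotheses have the same purpose. They ensure that the bitorsor between the two groupoids is a Hausdorff manifold, which can then carry the common pullback. In general the bitorsor is not even locally Euclidean, and a different manifold has to be found.

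The introduction of \cite{GZ19} points out that a diffeology on the holonomy groupoid is needed to recover the foliation. This diffeology was later studied in \cite{GV19,AZ20}, and \cite{AZ20} recovers a foliation from its diffeological holonomy groupoid. Our question is what can be recovered from the Morita class alone.

To avoid the Hausdorff hypothesis, \cite[Def.~4.5.8]{Gar19} proposes an apparently weaker relation, in which the common pullback may live on a non-Hausdorff manifold. Three statements about that relation are listed there as expected. We show that the two relations coincide, and we prove the three statements.

\subsection*{The results}

The \emph{leaf sheaf} of $(M,\CF)$ is the quotient of $M$ by the holonomy groupoid $\CH(\CF)$, taken among sheaves of sets on the category of manifolds. Our main result is the following (Theorem \ref{thm:main} and Example \ref{ex:sharp}).

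\begin{thmintro}
For any two foliated manifolds $(M,\CF_M)$ and $(N,\CF_N)$, the following are equivalent:
\begin{itemize}
\item[(i)] they are Hausdorff Morita equivalent;
\item[(ii)] they are Morita equivalent by means of a possibly non-Hausdorff manifold;
\item[(iii)] their holonomy groupoids are Morita equivalent as diffeological groupoids;
\item[(iv)] their leaf sheaves are isomorphic;
\item[(v)] there is a Hausdorff Morita equivalence of dimension $\max(\dim M,\dim N)+2$.
\end{itemize}
The constant $2$ in (v) cannot be lowered.
\end{thmintro}

In particular, the approaches of Haefliger and Molino agree for all regular foliations. The theorem becomes false if ``diffeological'' is replaced by ``topological'' (Example \ref{ex:top}).

The second result (Corollary \ref{cor:lie}) extends \cite[Props.~3.5.14, 3.5.16]{Gar19} to Lie groupoids that need not be Hausdorff.

\begin{thmintro}
Morita equivalent source connected Lie groupoids induce Hausdorff Morita equivalent singular foliations. Two source simply connected Lie groupoids are Morita equivalent if and only if their Lie algebroids are.
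\end{thmintro}

\section{Singular foliations and holonomy groupoids}\label{sec:back}

This section fixes the notation and recalls material from \cite{AS09,GZ19,Gar19}.

Manifolds are smooth, second countable and of pure dimension. They are Hausdorff unless we say otherwise. The space of arrows of a Lie groupoid may be non-Hausdorff, but its source fibers are Hausdorff. We write $\iota_U$ for the inclusion of an open set $U$.

\subsection{Foliations and pullbacks}

A \textbf{singular foliation} $\CF$ on $M$ is an involutive, locally finitely generated subsheaf of $C^\infty$-modules of the sheaf of vector fields. This is equivalent to the definition by compactly supported vector fields \cite[Thm.~1.5.1]{Gar19}. We write $F_x\subset T_xM$ for the space of values of $\CF$ at $x$. We write $\exp(\CF)$ for the group generated by the time one flows of compactly supported sections of $\CF$. Its orbits are the leaves.

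For a smooth map $a\colon W\to M$, let $a^*\CF$ be the sheaf of sections of $a^*TM$ that are locally of the form $\sum f_i\,(X_i\circ a)$, with $f_i$ smooth and $X_i$ in $\CF$. The \textbf{pullback} $a^{-1}\CF$ consists of the vector fields $Z$ with $da(Z)\in a^*\CF$. Pullbacks along submersions are singular foliations, and they are compatible with composition \cite[Props.~1.10, 1.11]{AS09}.

By \cite[Prop.~1.12]{AS09}, each $x\in M$ is the center of a \textbf{splitting chart}. This is a chart $(u,v)$ onto $\RR^\ell\times\RR^q$, with $\ell=\dim F_x$, in which $\CF$ is generated by $\partial_{u_1},\dots,\partial_{u_\ell}$ and by vector fields on $\RR^q$ that vanish at $0$.

\begin{defi}[\cite{GZ19}]
A \textbf{Hausdorff Morita equivalence} between $(M,\CF_M)$ and $(N,\CF_N)$ is a manifold $P$ together with surjective submersions $\alpha\colon P\to M$ and $\beta\colon P\to N$, both with connected fibers, such that $\alpha^{-1}\CF_M=\beta^{-1}\CF_N$. If $P$ is allowed to be non-Hausdorff, while the fibers remain Hausdorff, we speak of a \textbf{Morita equivalence}.
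\end{defi}

An open continuous surjection with connected fibers and connected target has a connected domain. Hence surjective submersions with connected fibers are closed under composition, also for non-Hausdorff manifolds. We will also need the following result, see \cite[Prop.~7.1]{Gin01} and \cite[Lemma~2.3.1]{Gar19}.

\begin{lem}\label{lem:kconn}
If a surjective submersion between manifolds has $k$-connected fibers and $k$-connected target, then its domain is $k$-connected.
\end{lem}

\subsection{The holonomy groupoid}

The holonomy groupoid $\CH(\CF)$ is a quotient of the disjoint union of the members of a path holonomy atlas $\CU$ \cite{AS09}, \cite[\S4.1]{Gar19}. The atlas is generated by path holonomy bisubmersions under inverses and compositions, and these operations induce the groupoid structure. We use the following features of $\CU$.
\begin{itemize}
\item[(A1)] Each $B\in\CU$ can be identified with an open subset of some $\RR^r\times M$. The source is $\bs(\lambda,x)=x$. The target is a submersion of the form $\bt(\lambda,x)=E_\lambda(x)$, with $E_\lambda\in\exp(\CF)$ and $E_0=\id$. For each $x$, some member contains $(0,x)$.
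\item[(A2)] On each member, $\bt^{-1}\CF=\Gamma(\ker d\bs)+\Gamma(\ker d\bt)$.
\end{itemize}
By (A2), $d\bt(\partial_{\lambda_j})\in\bt^*\CF$. Also, every section $X$ of $\CF$ is locally $\bt$-related to a section of $\ker d\bs$. To see this, lift $X$ along $\bt$, decompose the lift by (A2), and discard the summand in $\ker d\bt$.

A map from a manifold to $\CH(\CF)$ is called \textbf{smooth} if it lifts locally to a smooth map into a member of $\CU$. This makes $\CH(\CF)$ a diffeological groupoid \cite{GV19,AZ20}. Recall that a smooth map of diffeological spaces is a \textbf{subduction} if every smooth map from a manifold into its target lifts locally.

The next definition is the diffeological form of \cite[Def.~3.5.1]{Gar19}. For an approach through bibundles see \cite{vdS21}.

\begin{defi}\label{def:diffME}
Two diffeological groupoids $\CG\rightrightarrows M$ and $\CH\rightrightarrows N$ are \textbf{Morita equivalent} if there are a diffeological space $R$, subductions $\alpha\colon R\to M$ and $\beta\colon R\to N$, and an isomorphism of diffeological groupoids $\alpha^{-1}\CG\cong\beta^{-1}\CH$ covering $\id_R$. Here $\alpha^{-1}\CG=R\times_M\CG\times_MR$.
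\end{defi}

\begin{prop}\label{prop:pull}
Let $\pi\colon P\to(M,\CF)$ be a surjective submersion with connected fibers. Then $\CH(\pi^{-1}\CF)\cong\pi^{-1}\CH(\CF)$ as diffeological groupoids over $P$. Hence a Hausdorff Morita equivalence of foliations is also a Morita equivalence of their diffeological holonomy groupoids.
\end{prop}

\begin{proof}
The following is proved in \cite[Thm.~4.3.1, Props.~4.3.5, 4.3.6]{Gar19}. The manifolds $\pi^{-1}B=P\times_MB\times_MP$, for $B\in\CU$, form an atlas equivalent to a path holonomy atlas of $\pi^{-1}\CF$. Moreover $[(p,b,q)]\mapsto(p,[b],q)$ is an isomorphism of groupoids.

Only the diffeologies remain to be compared. The members of two equivalent atlases map locally to each other by smooth morphisms, so both atlases define the same diffeology. A map $(p,h,q)$ into $\pi^{-1}\CH(\CF)$ is smooth exactly when $p$ and $q$ are smooth and $h$ lifts locally to some $B$. This says that $(p,h,q)$ lifts locally to some $\pi^{-1}B$.
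\end{proof}

\section{The leaf sheaf}\label{sec:sheaf}

In this section we isolate the part of the holonomy groupoid that our construction needs. The use of sheaves on manifolds as quotient spaces is standard; for leaf spaces of regular foliations compare \cite{Los94}.

\subsection{Holonomic maps}

Fix a foliated manifold $(M,\CF)$.

\begin{defi}
Two smooth maps $a,a'\colon W\to M$ are \textbf{holonomic}, written $a\sim a'$, if near each point of $W$ there is a smooth map $g$ into $\CH(\CF)$ with $\bs g=a$ and $\bt g=a'$.

Let $J$ be an open interval containing $0$. A smooth map $c\colon W\times J\to M$, written $c_t(w)=c(w,t)$, is a \textbf{tangent family} if $\partial_tc$ is a section of $c^*\CF$.
\end{defi}

The relation $\sim$ is an equivalence relation. It is local on $W$ and is preserved by precomposition with smooth maps. The next lemma is a version with parameters of arguments in \cite{AS09,GV19,AZ20}.

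\begin{lem}\label{lem:tangent}
A smooth map $c\colon W\times J\to M$ is a tangent family if and only if $c\sim c_0\circ\pr_W$. In that case $c_t\sim c_0$ for all $t$.
\end{lem}

\begin{proof}
($\Leftarrow$) Locally $c(w,t)=\bt(\lambda(w,t),c_0(w))$ for a member of $\CU$ and a smooth $\lambda$. Differentiate in $t$ and use that $d\bt(\partial_{\lambda_j})\in\bt^*\CF$.

($\Rightarrow$) Near a point $(w_0,t_0)$ write $\partial_tc=\sum f_i\,(X_i\circ c)$. Choose $B\in\CU$ containing $(0,c(w_0,t_0))$. Near this point of $B$, choose sections $Z_i$ of $\ker d\bs$ that are $\bt$-related to the $X_i$. For $(w,t)$ near $(w_0,t_0)$, solve
\[
\partial_tg=\sum_i f_i(w,t)\,Z_i(g),\qquad g(w,t_0)=(0,c_{t_0}(w)).
\]
Then $\bs g=c_{t_0}\circ\pr_W$. Also $\bt g=c$, since both sides solve the same initial value problem. Thus $c\sim c_{t_0}\circ\pr_W$ near $(w_0,t_0)$.

Restricting to slices, we see that the $\sim$-class of the germ of $c_t$ at $w_0$ is locally constant in $t$. It is therefore constant. So near $(w_0,t_0)$ we have $c\sim c_{t_0}\circ\pr_W\sim c_0\circ\pr_W$.
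\end{proof}

\begin{lem}\label{lem:basic}
Let $a\colon W\to M$ be smooth.
\begin{itemize}
\item[(a)] For $\gamma\in\exp(\CF)$ we have $\gamma a\sim a$. Two points of $M$ are holonomic if and only if they lie in the same leaf.
\item[(b)] Let $Z$ be a vector field near $w\in W$, with local flow $\Phi$. Then $Z\in a^{-1}\CF$ near $w$ if and only if $a\Phi\sim a\circ\pr_W$ near $(w,0)$.
\item[(c)] If $V\subset M$ is open and $h\sim\iota_V$, then $dh(T_yM)+F_{h(y)}=T_{h(y)}M$ for all $y\in V$.
\item[(d)] For a family with values in a splitting chart, being tangent depends only on the $v$-component. Two maps into the chart with the same $v$-component are holonomic.
\end{itemize}
\end{lem}

\begin{proof}
(a) The families $\exp(tX)\circ a$ are tangent, which gives the first claim. The second follows from the first and (A1).

(b) We have $\partial_t(a\Phi)=da(Z)\circ\Phi$. If $da(Z)\in a^*\CF$, this lies in $(a\Phi)^*\CF$. The converse follows by restriction to $t=0$. Now apply Lemma \ref{lem:tangent}.

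(c) Near $y$ we have $h(z)=\bt(\lambda(z),z)$. So $d_yh$ differs from the isomorphism $d_yE_{\lambda(y)}$ by a linear map with values in $F_{h(y)}$.

(d) The first claim follows from the form of the generators. For the second, interpolate the $u$-components linearly and apply Lemma \ref{lem:tangent}.
\end{proof}

\subsection{Isomorphisms of leaf sheaves}

\begin{defi}
The \textbf{leaf sheaf} $\CL(\CF)$ is the sheafification of $W\mapsto C^\infty(W,M)/\!\sim$ on the category of manifolds, with respect to open covers. We write $[a]$ for the section defined by a map $a$.
\end{defi}

Every section is locally of the form $[a]$. Since $\sim$ is local, $[a]=[a']$ if and only if $a\sim a'$.

\begin{prop}\label{prop:induced}
Let $(R,\alpha,\beta)$ be a Morita equivalence between the diffeological groupoids $\CH(\CF_M)$ and $\CH(\CF_N)$. There is a unique isomorphism $\Theta\colon\CL(\CF_M)\to\CL(\CF_N)$ such that $\Theta[\alpha p]=[\beta p]$ for all smooth maps $p\colon W\to R$.
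\end{prop}

\begin{proof}
Since $\alpha$ and $\beta$ are subductions, $p\mapsto[\alpha p]$ and $p\mapsto[\beta p]$ are epimorphisms from the sheaf $C^\infty(-,R)$ onto the two leaf sheaves. We have $\alpha p\sim\alpha p'$ exactly when $p$ and $p'$ are locally the source and target of a smooth map into $\alpha^{-1}\CH(\CF_M)$. The same holds for $\beta$, and the two pullback groupoids are isomorphic over $\id_R$. So both epimorphisms identify the same pairs of sections, and therefore differ by a unique isomorphism.
\end{proof}

We say that $\Theta$ is \textbf{induced} by $(R,\alpha,\beta)$. By Proposition \ref{prop:pull}, this applies to every Hausdorff Morita equivalence.

Now let $\Theta\colon\CL(\CF_M)\to\CL(\CF_N)$ be any isomorphism. We call two maps $a\colon W\to M$ and $b\colon W\to N$ \textbf{matched} if $\Theta[a]=[b]$. This condition is local and is preserved by precomposition. Every map into $M$ is locally matched with a map into $N$, and vice versa. If $(a,b)$ is matched, then $(a,b')$ is matched if and only if $b'\sim b$, and similarly in the first variable.

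\begin{lem}\label{lem:matched}
If $(a,b)$ is matched, then $a^{-1}\CF_M=b^{-1}\CF_N$.
\end{lem}

\begin{proof}
For a local flow $\Phi$ on $W$, the pairs $(a\Phi,b\Phi)$ and $(a\circ\pr_W,b\circ\pr_W)$ are matched. So $a\Phi\sim a\circ\pr_W$ if and only if $b\Phi\sim b\circ\pr_W$. Apply Lemma \ref{lem:basic}(b).
\end{proof}

\section{Construction of Hausdorff Morita equivalences}\label{sec:constr}

This section is devoted to the proof of the following theorem.

\begin{thm}\label{thm:realize}
Every isomorphism $\Theta\colon\CL(\CF_M)\to\CL(\CF_N)$ is induced by a Hausdorff Morita equivalence $(P,\alpha,\beta)$ with $\dim P=\max(\dim M,\dim N)+2$.
\end{thm}

We first represent $\Theta$ locally by diffeomorphisms, and then join these by bands. Gluing local pieces along handles is a classical way to realize a pseudogroup by a foliation; see \cite{Mei14} for Haefliger's realization problem. The difficulty here is that the fibers of two different maps must become connected at the same time. We achieve this with bands in which every fiber of either map is connected and reaches both ends.

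Until the last paragraph of the section we assume that $\dim M=\dim N$.

\subsection{Links}

\begin{defi}
A \textbf{link} is a diffeomorphism $\varphi\colon U\to V$ between open sets $U\subset M$ and $V\subset N$ such that $(\iota_U,\varphi)$ is matched.
\end{defi}

A link is an isomorphism of foliated manifolds, by Lemma \ref{lem:matched}. Its inverse is a link for $\Theta^{-1}$. Any two links are holonomic on their common domain.

\begin{lem}\label{lem:links}
The domains of the links cover $M$, and their images cover $N$.
\end{lem}

\begin{proof}
By symmetry it is enough to find a link defined at a given $x\in M$. Choose a matched pair $(\iota_U,f)$ with $x\in U$, and put $y=f(x)$. Choose a matched pair $(g,\iota_V)$ with $y\in V$. The points $x$ and $g(y)$ are both matched with $y$, so they lie in the same leaf. By Lemma \ref{lem:basic}(a), we can compose $g$ with an element of $\exp(\CF_M)$ and assume that $g(y)=x$.

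Near $y$, both $(g,fg)$ and $(g,\iota_V)$ are matched, so $fg\sim\iota_V$ there. Likewise $gf\sim\iota_U$ near $x$. By Lemma \ref{lem:matched}, $d_xf$ and $d_yg$ induce maps between $T_xM/F_x$ and $T_yN/F_y$. Both of their compositions are surjective by Lemma \ref{lem:basic}(c), so these maps are isomorphisms. Since $\dim M=\dim N$, it follows that $\dim F_x=\dim F_y$.

In splitting charts at $x$ and $y$ write $f=(f_1,f_2)$. We have shown that $\partial_vf_2(0)$ is invertible. Hence $\varphi(u,v)=(u,f_2(u,v))$ is a diffeomorphism near $x$. It is holonomic to $f$ by Lemma \ref{lem:basic}(d), so it is a link.
\end{proof}

\subsection{Chains of links}

\begin{defi}\label{def:elem}
Let $V$ be an open subset of a foliated manifold, and let $p\colon V\times\RR\to V$ be the projection. A diffeomorphism $h\colon V\to V$ is \textbf{elementary} if there is a smooth family $(H_t)_{t\in\RR}$ of diffeomorphisms of $V\times\RR$ such that
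\[
H_0=\id,\qquad pH_1=hp,\qquad\text{and $pH_t$ is a tangent family.}
\]
\end{defi}

This notion is invariant under isomorphisms of foliated manifolds. By Lemma \ref{lem:tangent}, the last condition says that $(\xi,t)\mapsto pH_t(\xi)$ is holonomic to $(\xi,t)\mapsto p(\xi)$. Precomposing with $(\xi,t)\mapsto(H_t^{-1}(\xi),t)$, we see that $h^{-1}$ is elementary whenever $h$ is.

\begin{ex}\label{ex:elem}
(a) Let $Y_t=\sum f_i(t,\cdot)Y_i$, with $Y_i$ in the foliation and $f_i\in C_c^\infty(\RR\times V)$. The flow of $Y_t$ between any two times is elementary. For $H_t$, take the reparametrized flow times $\id_\RR$.

(b) In a splitting chart with $\ell\ge1$, let $\rho$ change the sign of $u_1$. Then $\rho$ is elementary on each cube $(-\varepsilon,\varepsilon)^{\ell+q}$. To see this, identify the range of $u_1$ with $\RR$ by an odd diffeomorphism, and let $w$ be the coordinate on the extra factor $\RR$. Let $H_t$ be the rotation of the $(u_1,w)$-plane by the angle $\pi t$. The family $pH_t$ is tangent by Lemma \ref{lem:basic}(d).
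\end{ex}

\begin{defi}
Two links $\varphi,\varphi'$ are \textbf{adjacent over} a pair of open sets $(U,V)$ if both restrict to diffeomorphisms $U\to V$ and $\varphi'\varphi^{-1}\colon V\to V$ is elementary.

A \textbf{chain} is a finite sequence of links $\varphi_0,\dots,\varphi_r$, together with pairs $(U_j,V_j)$ over which $\varphi_{j-1}$ and $\varphi_j$ are adjacent. It is a chain \textbf{over} $x\in M$ if $x\in\bigcap U_j$, and \textbf{over} $y\in N$ if $y\in\bigcap V_j$.
\end{defi}

By the remarks after Definition \ref{def:elem}, adjacency is symmetric. By the same remarks, $\varphi,\varphi'$ are adjacent over $(U,V)$ if and only if their inverses are adjacent over $(V,U)$.

\begin{prop}\label{prop:chain}
Two links whose domains contain $x$ are joined by a chain over $x$. Two links whose images contain $y$ are joined by a chain over $y$.
\end{prop}

\begin{proof}
The second statement is the first one for $\Theta^{-1}$. Fix $x$, and write $\varphi\approx\varphi'$ if a chain over $x$ joins $\varphi$ and $\varphi'$. Links with the same germ at $x$ are adjacent near $x$, because the identity is elementary. So $\approx$ is an equivalence relation on germs of links at $x$.

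\medskip\noindent\textbf{Claim.} \emph{Let $\varphi_t$ be a tangent family of maps from a neighborhood of $x$ to $N$, defined for $t$ in an open interval containing $[0,1]$. Suppose that every $d_x\varphi_t$ is invertible and that the germ of $\varphi_0$ is a link. Then the germ of every $\varphi_t$ is a link, and $\varphi_0\approx\varphi_1$.}

\medskip
The germs are links by Lemma \ref{lem:tangent}. We show that their $\approx$-class is locally constant in $t$. Fix $t_0$, and restrict $\varphi_{t_0}$ to a link $U\to V$ with $x\in U$. The map $(t,z)\mapsto(t,\varphi_t(z))$ is a diffeomorphism near $(t_0,x)$. So near this point we can write
\[
\partial_t\varphi_t=Y_t\circ\varphi_t,\qquad Y_t=\sum_i f_i(t,\cdot)\,Y_i,\qquad Y_i\in\CF_N .
\]
Cut off the $f_i$ so that they have compact support in $\RR\times V$ and are unchanged near $(t_0,\varphi_{t_0}(x))$. Let $h_t\colon V\to V$ be the flow of the resulting vector field from time $t_0$ to time $t$. By Example \ref{ex:elem}(a), the link $h_t\varphi_{t_0}$ is adjacent to $\varphi_{t_0}$ over $(U,V)$. For $t$ near $t_0$ it has the same germ at $x$ as $\varphi_t$, by uniqueness of integral curves. This proves the claim.

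\medskip
Now let $\varphi,\varphi'$ be links defined at $x$. They are holonomic, so near $x$ we have
\[
\varphi'(z)=\bt(\lambda(z),\varphi(z))
\]
for a member of the atlas of $\CF_N$ and a smooth map $\lambda$. For $t\in(-1,2)$ and $z$ near $x$, put
\[
\psi_t(z)=\bt\big(\lambda(x)+t(\lambda(z)-\lambda(x)),\,\varphi(z)\big).
\]
This is a tangent family by Lemma \ref{lem:tangent}. It satisfies $\psi_1=\varphi'$, and $\psi_t(x)=y':=\varphi'(x)$ for all $t$. Since $d_x\psi_t$ may fail to be invertible, we proceed in three steps.

\emph{Step 1.} We have $\psi_0=E_{\lambda(x)}\circ\varphi$ with $E_{\lambda(x)}\in\exp(\CF_N)$. Applying the claim to each of the finitely many flows involved gives $\varphi\approx\psi_0$.

\emph{Step 2.} Write $\psi_t=(u_t,v_t)$ in a splitting chart at $y'$. The difference $d_x\psi_t-d_x\psi_0$ takes values in the span of the $d\bt(\partial_{\lambda_j})$, hence in $F_{y'}=\RR^\ell\times0$. So $d_xv_t$ does not depend on $t$. The family $(u_0,v_t)$ therefore has the constant differential $d_x\psi_0$ at $x$, and it is tangent by Lemma \ref{lem:basic}(d). The claim gives $\psi_0\approx\chi:=(u_0,v_1)$.

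\emph{Step 3.} The germs $\varphi'$ and $\chi$ have the same $v$-component. If $\ell=0$ they are equal. Otherwise
\[
\varphi'\chi^{-1}(u,v)=(m(u,v),v),
\]
where $m(0)=0$ and $A=\partial_um(0)$ is invertible. Choose a smooth path $A_t$ in $GL(\ell,\RR)$ from $A$ to either the identity or $\mathrm{diag}(-1,1,\dots,1)$. Consider the two families
\[
(u,v)\mapsto\big((1-t)m(u,v)+tAu,\;v\big),\qquad (u,v)\mapsto(A_tu,\,v).
\]
They are tangent by Lemma \ref{lem:basic}(d), and their differentials at $0$ are invertible. Precompose them with $\chi$ and apply the claim twice. We get $\varphi'\approx\chi$ or $\varphi'\approx\rho\chi$. Finally $\rho\chi\approx\chi$, by Example \ref{ex:elem}(b) applied to a small cube. Hence $\varphi\approx\varphi'$.
\end{proof}

Consider a directed graph $\Gamma$ with the following labels. Each vertex $i$ carries a link $\varphi_i\colon U_i\to V_i$. Each edge $e$ from $i$ to $j$ carries a pair $(U_e,V_e)$ over which $\varphi_i$ and $\varphi_j$ are adjacent.

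For $x\in M$, let $\Gamma_x$ be the subgraph formed by the vertices with $x\in U_i$ and the edges with $x\in U_e$. For $y\in N$, define $\Gamma^y$ in the same way using $V_i$ and $V_e$.

\begin{lem}\label{lem:graph}
There is a countable graph $\Gamma$ of this kind for which all $\Gamma_x$ and all $\Gamma^y$ are nonempty and connected, as undirected graphs.
\end{lem}

\begin{proof}
By Lemma \ref{lem:links}, there are countably many links whose domains cover $M$ and whose images cover $N$. Let $\Gamma(0)$ have these as vertices, and no edges.

Suppose a countable graph $\Gamma(r)$ is given. For vertices $i,j$ and a point $x\in U_i\cap U_j$, choose a chain over $x$ from $\varphi_i$ to $\varphi_j$. It is also a chain over every point near $x$. By second countability, countably many of these chains serve all points of $U_i\cap U_j$. In the same way, countably many chains serve all points of $V_i\cap V_j$.

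For every pair $i,j$, add each of these chains to the graph as a new path from $i$ to $j$. The result is a countable graph $\Gamma(r+1)$. Put $\Gamma=\bigcup_r\Gamma(r)$. Any two vertices of $\Gamma_x$ lie in some $\Gamma(r)$, and are then joined in $\Gamma(r+1)_x$. The same holds for $\Gamma^y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:realize}}

\begin{proof}
Take $\Gamma$ as in Lemma \ref{lem:graph}.

\emph{The manifold.} We first thicken $\Gamma$ to a surface. For each vertex $i$, take a copy of the closed upper half plane with $\ZZ\times\{0\}$ removed, and call its interior $D_i$. This copy has countably many boundary components, each diffeomorphic to $\RR$.

For each edge $e$ from $i$ to $j$, take a band $S_e=[0,1]\times\RR$. Glue $\{0\}\times\RR$ to a boundary component of the copy for $i$, and $\{1\}\times\RR$ to one of the copy for $j$. Use each component at most once, and delete the unused ones. We have glued countably many surfaces along entire boundary components. The result is therefore a Hausdorff, second countable smooth surface $\Sigma$ without boundary.

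Put
\[
P=\bigcup_i\,(U_i\times D_i)\;\cup\;\bigcup_e\,(U_e\times S_e)\;\subset\;M\times\Sigma .
\]
If $e$ joins $i$ and $j$, then $U_e\subset U_i\cap U_j$ and $D_i\cup S_e\cup D_j$ is open in $\Sigma$. Hence $P$ is open in $M\times\Sigma$. So $P$ is a Hausdorff manifold of dimension $\dim M+2$.

\emph{The maps.} Let $\alpha\colon P\to M$ be the projection. Fix a smooth function $\tau\colon[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. For each edge $e$ from $i$ to $j$, choose a family $H^e_t$ as in Definition \ref{def:elem} for $\varphi_j\varphi_i^{-1}\colon V_e\to V_e$. Define $\beta\colon P\to N$ by
\begin{align*}
\beta(x,z)&=\varphi_i(x) &&\text{on } U_i\times D_i,\\
\beta(x,t,w)&=pH^e_{\tau(t)}(\varphi_i(x),w) &&\text{on } U_e\times S_e .
\end{align*}
The second formula equals $\varphi_i(x)$ for $t$ near $0$, and $\varphi_j(x)$ for $t$ near $1$. So $\beta$ is smooth. On $U_e\times S_e$ it is the projection to $V_e$, composed with the diffeomorphism
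\begin{equation}\label{eq:band}
U_e\times S_e\to[0,1]\times V_e\times\RR,\qquad (x,t,w)\mapsto\big(t,H^e_{\tau(t)}(\varphi_i(x),w)\big).
\end{equation}
Hence $\beta$ is a submersion, and so is $\alpha$.

Near each point of $P$ we have $\beta\sim\varphi_i\alpha$ for some $i$. Inside a band this follows from Lemma \ref{lem:tangent}, and near all other points the two maps are equal. Since $(\alpha,\varphi_i\alpha)$ is matched, $(\alpha,\beta)$ is matched. Lemma \ref{lem:matched} gives $\alpha^{-1}\CF_M=\beta^{-1}\CF_N$.

\emph{The fibers.} The fiber $\alpha^{-1}(x)$ is the union of the $D_i$ and the $S_e$ indexed by $\Gamma_x$. It is nonempty and connected because $\Gamma_x$ is.

The fiber $\beta^{-1}(y)$ has one piece $\{\varphi_i^{-1}(y)\}\times D_i$ for each vertex of $\Gamma^y$. By \eqref{eq:band}, it has one piece diffeomorphic to $[0,1]\times\RR$ for each edge of $\Gamma^y$, and no other points. If the edge goes from $i$ to $j$, the two ends of its piece are
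\[
\{\varphi_i^{-1}(y)\}\times\{0\}\times\RR\qquad\text{and}\qquad\{\varphi_j^{-1}(y)\}\times\{1\}\times\RR .
\]
They lie in the closures of the pieces of $i$ and $j$. So $\beta^{-1}(y)$ is nonempty and connected because $\Gamma^y$ is.

Thus $(P,\alpha,\beta)$ is a Hausdorff Morita equivalence. It induces $\Theta$, since $(\alpha,\beta)$ is matched.

\emph{Unequal dimensions.} By symmetry we may assume that $d=\dim M-\dim N>0$. Give $N\times\RR^d$ the pullback foliation. By Propositions \ref{prop:pull} and \ref{prop:induced}, $[b]\mapsto[\pr_N\circ b]$ identifies its leaf sheaf with $\CL(\CF_N)$. Apply the construction above to $M$ and $N\times\RR^d$, and compose $\beta$ with $\pr_N$.
\end{proof}

\section{Non-Hausdorff manifolds and Lie groupoids}\label{sec:nonH}

In this section we replace a non-Hausdorff manifold by a Hausdorff one, with control on the connectivity of the fibers. For $k=0$ the next theorem presents the manifold as a leaf space, an idea that goes back to Haefliger and Reeb \cite{HR57}. The products of squares in the proof are borrowed from the classical proof that cyclic polytopes are neighborly \cite{Gal63}.

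\begin{thm}\label{thm:resolve}
Let $X$ be a possibly non-Hausdorff manifold and let $k\ge0$. There is a Hausdorff open subset $\widetilde X\subset X\times\RR^{2k+3}$ whose projection to $X$ is surjective and has $k$-connected fibers.
\end{thm}

\begin{proof}
Put $d=k+2$. Let $Z\cong\RR^{2k+3}$ be the affine space of monic real polynomials of degree $2d$ with zero constant term. For $f\in Z$, let $\mu(f)\subset\NN$ be the set where $f|_\NN$ attains its minimum. As $j\to\infty$ we have $f(j)\to\infty$, locally uniformly in $f$. Hence $\mu(f)$ is finite and nonempty, and $\mu(f')\subset\mu(f)$ for all $f'$ near $f$.

Cover $X$ by Hausdorff open sets $X_i$, $i\in\NN$, and put
\[
\widetilde X=\{(x,f)\in X\times Z\;:\;x\in X_i\text{ for all }i\in\mu(f)\}.
\]
This set is open by the properties of $\mu$. Two of its points with different $f$ are separated in $Z$. Two of its points with the same $f$ lie over a common $X_i$ and are separated there. So $\widetilde X$ is Hausdorff.

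Fix $x\in X$ and let $I=\{i:x\in X_i\}$, which is nonempty. The fiber over $x$ is
\[
\{f:\mu(f)\subset I\}=\bigcup_{i\in I}C_i,\qquad C_i=\{f\in Z: f(i)<f(j)\text{ for all }j\in\NN\setminus I\}.
\]
Each $C_i$ is convex. It is also open, since locally all but finitely many of its inequalities hold automatically. By the nerve theorem \cite[Cor.~4G.3]{Hat02}, the fiber is homotopy equivalent to the nerve of this cover.

For any $i_1,\dots,i_d\in I$, the polynomial $\prod_a(t-i_a)^2-\prod_ai_a^2$ lies in $C_{i_1}\cap\dots\cap C_{i_d}$. So the nerve has the same $(k+1)$-skeleton as the full simplex on $I$. It is therefore $k$-connected.
\end{proof}

Morita equivalence of Lie groupoids is defined as in Definition \ref{def:diffME}, with $R$ a manifold and $\alpha,\beta$ surjective submersions. Two Lie algebroids are Morita equivalent if they have isomorphic pullbacks along surjective submersions with $1$-connected fibers from a common Hausdorff manifold \cite{Gin01}.

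\begin{cor}\label{cor:lie}
Let $\CG\rightrightarrows M$ and $\CH\rightrightarrows N$ be Lie groupoids, not necessarily Hausdorff, with $k$-connected source fibers.
\begin{itemize}
\item[(a)] If they are Morita equivalent, then there is a Morita equivalence $(P,\alpha,\beta)$ in which $P$ is Hausdorff and both maps have $k$-connected fibers. It is a Hausdorff Morita equivalence of the induced singular foliations.
\item[(b)] If $k\ge1$, the groupoids are Morita equivalent if and only if their Lie algebroids are.
\end{itemize}
\end{cor}

\begin{proof}
(a) By \cite[Prop.~3.5.9]{Gar19} and its proof, there is a possibly non-Hausdorff bitorsor $X$, and the pullbacks of $\CG$ and $\CH$ to $X$ are isomorphic. The fibers of $X\to M$ and $X\to N$ are diffeomorphic to source fibers of $\CH$ and $\CG$. They are therefore Hausdorff and $k$-connected.

Take $P=\widetilde X$ with the composite maps. Their fibers are $k$-connected by Lemma \ref{lem:kconn}. Pullback along surjective submersions commutes with passing to the Lie algebroid and to its singular foliation \cite[Lemmas~3.4.5, 3.4.6]{Gar19}. So the two Lie algebroids have isomorphic pullbacks to $P$, and the two foliations have equal pullbacks.

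(b) We have just proved one direction. The other is \cite[Prop.~3.5.14(ii)]{Gar19}, which has no Hausdorff hypothesis.
\end{proof}

\section{Morita equivalence of foliations and of holonomy groupoids}\label{sec:main}

We now combine the previous sections, and then test the limits of the result.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
For foliated manifolds $(M,\CF_M)$ and $(N,\CF_N)$, the following are equivalent:
\begin{itemize}
\item[(i)] they are Hausdorff Morita equivalent;
\item[(ii)] they are Morita equivalent;
\item[(iii)] $\CH(\CF_M)$ and $\CH(\CF_N)$ are Morita equivalent as diffeological groupoids;
\item[(iv)] $\CL(\CF_M)\cong\CL(\CF_N)$;
\item[(v)] there is a Hausdorff Morita equivalence $P$ with $\dim P=\max(\dim M,\dim N)+2$.
\end{itemize}
Moreover, every isomorphism in (iv) is induced by an equivalence as in (v).
\end{thm}

\begin{proof}
The implications (v)$\Rightarrow$(i)$\Rightarrow$(ii) are trivial. For (ii)$\Rightarrow$(i), let $X$ be a Morita equivalence and apply Theorem \ref{thm:resolve} with $k=0$. The composites $\widetilde X\to M$ and $\widetilde X\to N$ are surjective submersions with connected fibers. The two pullback foliations agree on $\widetilde X$ because they agree on $X$.

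Proposition \ref{prop:pull} gives (i)$\Rightarrow$(iii), and Proposition \ref{prop:induced} gives (iii)$\Rightarrow$(iv). Theorem \ref{thm:realize} gives (iv)$\Rightarrow$(v) and the last assertion.
\end{proof}

Recall that $\CF$ is projective if it is isomorphic to the sheaf of sections of a vector bundle. Regular foliations are projective. For a projective foliation, $\CH(\CF)$ is a Lie groupoid and the members of the atlas map to it by submersions \cite[\S4.2]{Gar19}. Its diffeology is then that of the underlying manifold.

\begin{cor}\label{cor:expected}
\leavevmode
\begin{itemize}
\item[(a)] Morita equivalent singular foliations have holonomy groupoids that are Morita equivalent in the sense of open topological groupoids.
\item[(b)] For projective foliations, Morita equivalence, Hausdorff Morita equivalence, and Morita equivalence of the holonomy Lie groupoids are the same relation.
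\end{itemize}
\end{cor}

\begin{proof}
By \cite[Thm.~4.5.1]{Gar19}, a Hausdorff Morita equivalence gives a Morita equivalence of open topological groupoids, and of Lie groupoids in the projective case. Together with (ii)$\Rightarrow$(i), this proves (a) and one direction of (b). Conversely, a Morita equivalence of Lie groupoids is one of diffeological groupoids, so (iii)$\Rightarrow$(i) applies.
\end{proof}

Corollaries \ref{cor:lie}(a) and \ref{cor:expected} contain the three statements expected at the end of \cite[\S4.5]{Gar19}, the first of them for source connected groupoids.

\subsection{Revisiting the conditions of the main theorem}

In (iv), the leaf sheaf cannot be replaced by the diffeological leaf space. Miyamoto \cite{Miy23a} gives regular foliations with diffeomorphic leaf spaces whose holonomy groupoids are not Morita equivalent. The two examples below concern (iii) and (v).

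\begin{ex}[The diffeology is needed]\label{ex:top}
For $j=1,2$, let $\CF_j$ be generated by the complete vector field $X_j=x^{2j+1}(1+x^{2j})^{-1}\partial_x$ on $\RR$. These foliations are not Hausdorff Morita equivalent, because their orders of vanishing differ \cite[Ex.~2.4.2]{Gar19}.

By \cite[\S4.1]{Gar19}, $\CH(\CF_j)$ is the quotient of the action groupoid of the flow which identifies arrows carrying the same local diffeomorphism. If $\exp(\lambda(x)X_j)(x)=x$ on an open set, then $\lambda$ vanishes there for $x\ne0$, and hence everywhere. So $\CH(\CF_j)$ is the action groupoid itself.

The homeomorphism of $\RR$ given by $0\mapsto0$ and $\exp(tX_1)(\pm1)\mapsto\exp(tX_2)(\pm1)$ conjugates the two flows. Hence $\CH(\CF_1)$ and $\CH(\CF_2)$ are isomorphic as topological groupoids.
\end{ex}

For the dimension bound we need a lemma on submersions with one-dimensional fibers. Such a submersion need not be a fiber bundle, since circles and lines can both occur as fibers.

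\begin{lem}\label{lem:onedim}
Let $\beta\colon P\to N$ be a surjective submersion with connected one-dimensional fibers. Assume that $N$ is compact and simply connected, and that $H^2(N;\ZZ)=0$. Then $\ker d\beta$ is trivial, and $N$ is the union of two open sets over each of which $\beta$ has a continuous section.
\end{lem}

\begin{proof}
Let $\widehat N$ be the set of pairs consisting of a point $y\in N$ and an orientation of $\beta^{-1}(y)$. A local section $\sigma$ identifies $\widehat N$, over its domain, with the orientation cover of $\sigma^*\ker d\beta$. These identifications are compatible. Indeed, given two sections near $y$, the flow of a compactly supported vertical vector field makes them agree at $y$. This flow preserves the orientations of all fibers, and afterwards the sections can be compared in a single submersion chart.

So $\widehat N$ is a double cover of $N$, necessarily trivial. Hence $\ker d\beta$ is trivial. Choose a complete vector field spanning it. Its flow $(t,p)\mapsto t\cdot p$ has the fibers as orbits.

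The map $\RR\times P\to P\times_NP$, $(t,p)\mapsto(t\cdot p,p)$, is a surjective local diffeomorphism. Consequently:
\begin{itemize}
\item[$(*)$] for smooth sections $\sigma,\sigma'$ over an open set $V$, the closed subset $\{(t,y):\sigma'(y)=t\cdot\sigma(y)\}$ of $\RR\times V$ projects onto $V$ by a local diffeomorphism.
\end{itemize}
Let $T(y)\in(0,\infty]$ be the minimal period of the orbit $\beta^{-1}(y)$. We use $(*)$ with $\sigma=\sigma'$. A period at $y$ extends to a smooth family of periods near $y$, so $T$ is upper semicontinuous. Suppose that $y_n\to y$ and $T(y_n)\to t<\infty$. Then $t\cdot\sigma(y)=\sigma(y)$. Moreover $t\neq0$, because near $(0,y)$ the set in $(*)$ equals $\{0\}\times V$. So $t\ge T(y)$, and $T$ is continuous.

Thus $O=\{T<\infty\}$ is open. Over $O$, the flow rescaled by $T$ makes $\beta$ a principal circle bundle.

Cover $N$ by finitely many open sets $V_i$, with smooth sections $\sigma_i$ defined near their closures. By $(*)$ and compactness, there is $c>0$ such that for all $i,j$ and $y\in V_i\cap V_j$ we can write
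\[
\sigma_j(y)=\tau_{ij}(y)\cdot\sigma_i(y),\qquad|\tau_{ij}(y)|<c .
\]
Put $O'=\{T>3c\}$, so that $N=O\cup O'$. On $O'$ the numbers $\tau_{ij}(y)$ are unique, and hence smooth in $y$ by $(*)$. They also satisfy $\tau_{ij}+\tau_{jl}=\tau_{il}$ there, because the difference of the two sides fixes $\sigma_i(y)$ and has absolute value below $3c$. Let $(\eta_j)$ be a partition of unity subordinate to $(V_j)$. The sections $(\sum_j\eta_j\tau_{ij})\cdot\sigma_i$ agree on overlaps, and so define a section over $O'$.

The Euler class of the circle bundle over $O$ therefore vanishes on $O\cap O'$. By the Mayer--Vietoris sequence it is the restriction of a class in $H^2(N;\ZZ)=0$. So there is a section over $O$ as well.
\end{proof}

\begin{ex}[Two extra dimensions are needed]\label{ex:sharp}
Give $M=S^8$ and the quaternionic projective plane $N=\mathbb{H}P^2$ the foliations consisting of all vector fields. They are Hausdorff Morita equivalent by means of $M\times N$. By Theorem \ref{thm:main} there is an equivalence of dimension $10$. We show, by the usual cup product argument of Lusternik--Schnirelmann theory, that there is none of lower dimension.

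Suppose that $(P,\alpha,\beta)$ is one. Replacing $P$ by $P\times\RR$ if necessary, we may assume that $\dim P=9$. Lemma \ref{lem:onedim} applies to both maps. So $TP$ is the sum of $\alpha^*TM$ and a trivial line bundle, and also the sum of $\beta^*TN$ and a trivial line bundle. The first Pontryagin classes then satisfy
\[
\beta^*p_1(N)=p_1(P)=\alpha^*p_1(S^8)=0 .
\]
Write $N=O\cup O'$ as in the lemma. Pulling back by the two sections shows that $p_1(N)$ vanishes on $O$ and on $O'$. It thus comes both from $H^4(N,O)$ and from $H^4(N,O')$, so its square comes from $H^8(N,O\cup O')=0$. This contradicts $\langle p_1^2,[\mathbb{H}P^2]\rangle=4$ \cite[\S20]{MS74}.
\end{ex}

\begin{thebibliography}{Miy23b}

\bibitem[AS09]{AS09}
I.~Androulidakis and G.~Skandalis.
The holonomy groupoid of a singular foliation.
\emph{J. Reine Angew. Math.}, 626:1--37, 2009.

\bibitem[AZ20]{AZ20}
I.~Androulidakis and M.~Zambon.
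Integration of singular subalgebroids by diffeological groupoids.
arXiv:2008.07976.

\bibitem[Gal63]{Gal63}
D.~Gale.
Neighborly and cyclic polytopes.
In \emph{Proc. Sympos. Pure Math.}, vol.~7, pages 225--232. Amer. Math. Soc., 1963.

\bibitem[Gar19]{Gar19}
A.~Garmendia.
\emph{Groupoids and singular foliations}.
PhD thesis, KU Leuven, 2019. arXiv:2107.10502.

\bibitem[Gin01]{Gin01}
V.~L. Ginzburg.
Grothendieck groups of Poisson vector bundles.
\emph{J. Symplectic Geom.}, 1(1):121--169, 2001.

\bibitem[GV19]{GV19}
A.~Garmendia and J.~Villatoro.
Integration of singular foliations via paths.
arXiv:1912.02148.

\bibitem[GZ19]{GZ19}
A.~Garmendia and M.~Zambon.
Hausdorff Morita equivalence of singular foliations.
\emph{Ann. Global Anal. Geom.}, 55(1):99--132, 2019.

\bibitem[Hae84]{Hae84}
A.~Haefliger.
Groupo\"{\i}des d'holonomie et classifiants.
\emph{Ast\'erisque}, 116:70--97, 1984.

\bibitem[Hat02]{Hat02}
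A.~Hatcher.
\emph{Algebraic topology}.
Cambridge University Press, 2002.

\bibitem[HR57]{HR57}
A.~Haefliger and G.~Reeb.
Vari\'et\'es (non s\'epar\'ees) \`a une dimension et structures feuillet\'ees du plan.
\emph{Enseign. Math. (2)}, 3:107--125, 1957.

\bibitem[Los94]{Los94}
M.~V. Losik.
Categorical differential geometry.
\emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.}, 35(4):274--290, 1994.

\bibitem[Mei14]{Mei14}
G.~Meigniez.
Realizing compactly generated pseudo-groups of dimension one.
arXiv:1409.7656.

\bibitem[Miy23a]{Miy23a}
D.~Miyamoto.
Singular foliations through diffeology.
arXiv:2303.07494.

\bibitem[Miy23b]{Miy23b}
D.~Miyamoto.
Lie groupoids determined by their orbit spaces.
arXiv:2310.11968.

\bibitem[Mol88]{Mol88}
P.~Molino.
\emph{Riemannian foliations}.
Progress in Mathematics 73. Birkh\"auser, 1988.

\bibitem[MS74]{MS74}
J.~W. Milnor and J.~D. Stasheff.
\emph{Characteristic classes}.
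Princeton University Press, 1974.

\bibitem[vdS21]{vdS21}
N.~van der Schaaf.
Diffeological Morita equivalence.
\emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.}, 62(2), 2021.

\end{thebibliography}

\end{document}
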